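\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The obstacle-mass constraint problem for\\ hyperbolic conservation laws. Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the well-posedness conjectured by Amorim, Neves and Rodrigues for the obstacle-mass constraint problem for multidimensional scalar conservation laws. Entropy solutions are unique and stable in $L^1$, with an optimal stability constant. We replace their compatibility condition by a necessary and sufficient condition for existence, and show that a solution can break down only by filling the obstacle on its whole positivity set. The initial datum is only integrable, the obstacle is only locally $W^{1,1}$, and the prescribed mass may depend on time. Existence follows from a monotone iteration on the Lagrange multiplier.
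\end{abstract}

\section{Introduction}

Given an obstacle $\theta(t,x)$ and a mass $m(t)$, the obstacle-mass constraint problem asks for a function $u(t,x)$ and a Lagrange multiplier $\lambda(t)$ such that, on $\Pi_T=(0,T)\times\RR^d$,
\begin{equation}\label{eq}
H(u):=\del_t u+\dive f(u)=\lambda(t)u-\mu,\qquad u(0,x)=u_0(x),
\end{equation}
\begin{equation}\label{obst}
0\le u(t,x)\le\theta(t,x),
\end{equation}
\begin{equation}\label{mass}
\int_{\RR^d}u(t,x)\,dx=m(t).
\end{equation}
The term $\mu\ge0$ acts only on the coincidence set $\{u=\theta\}$, where it removes the mass that would cross the obstacle. The term $\lambda u$ restores the prescribed total.

Without \eqref{mass}, first-order obstacle problems were studied by Barth\'elemy \cite{Bar}, L\'evi \cite{Levi} and Rodrigues \cite{Rod}, among others; see Liu and Zhang \cite{LZ} for recent stochastic results. The full problem, with $m\equiv1$, was introduced by Amorim, Neves and Rodrigues \cite{ANR}. They constructed a global entropy solution for $BV$ data under a compatibility condition, which is recalled in Section~\ref{SS}. They conjectured that the problem is well posed, and asked whether time-dependent masses can be treated. To our knowledge both questions have remained open. The later papers \cite{AKPR1,AKPR2} conserve mass by modifying the flux, which leads to a different problem.

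We answer both questions and characterize the data for which a solution exists. There are two main observations. The first concerns two solutions $(u,\lambda)$ and $(v,\kappa)$. Since their masses agree,
\[
\int_{\RR^d}(u-v)^+\,dx=\int_{\RR^d}(v-u)^+\,dx .
\]
We may estimate the left side when $\lambda\le\kappa$ and the right side when $\kappa\le\lambda$. The difference of the multipliers then always has a favorable sign and never needs to be estimated.

The second observation is that \eqref{mass} is a \emph{monotone} fixed point equation for $\lambda$. Integration of \eqref{eq} gives formally
\[
\lambda(t)\,m(t)=m'(t)+\int_{\RR^d}\mu(t,x)\,dx,
\]
and a larger $\lambda$ produces a larger $u$ and a larger $\mu$. Iteration from below therefore finds a multiplier whenever one exists, with no need for compactness. Minimal solutions of the supercooled Stefan problem are constructed by an iteration of the same type in \cite{CRS}.

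The paper is arranged as follows. Section~\ref{S2} treats the obstacle problem with a prescribed multiplier. Section~\ref{S3} contains the stability estimate and the uniform estimates for the iteration. Solvability is proved in Section~\ref{S4}, and optimality in Section~\ref{S5}. A doubling of variables argument for Sobolev obstacles is deferred to the Appendix.

\subsection{Assumptions on the data}

We write $B_R$ for the ball of radius $R$ centered at the origin, $\|\cdot\|_1$ for the norm of $L^1(\RR^d)$, and $a^\pm=\max(\pm a,0)$. We set $\sgn0=0$. Throughout,
\begin{align}
&f\in C^1(\RR;\RR^d),\qquad f(0)=0,\qquad |f'|\le M,\label{Af}\\
&\theta\ge0,\qquad \theta\in W^{1,1}((0,T)\times B_R)\quad\text{for all }T,R>0,\label{At}\\
&m\in W^{1,1}(0,T)\quad\text{for all }T>0,\qquad m(t)>0\quad\text{for all }t\ge0.\label{Am}
\end{align}
In particular $\theta\in C([0,\infty);L^1_\loc(\RR^d))$ and $H(\theta)$ is locally integrable. A \emph{datum} is a function $u_0\in L^1(\RR^d)$ with $0\le u_0\le\theta(0)$. It is \emph{admissible} if $\int u_0\,dx=m(0)$.

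In \cite{ANR} it is assumed in addition that $m\equiv1$, $u_0\in L^\infty\cap BV$, $f\in C^2$, $\theta\ge\underline\theta>0$ and $\nabla_{t,x}\theta\in W^{2,1}((0,\infty)\times\RR^d)$.

\subsection{Entropy solutions}

Let $F(a,b)=\sgn(a-b)\big(a-b,\,f(a)-f(b)\big)$ be the Kruzkov entropy pair. We use the entropy inequalities of \cite{ANR}, which extend those of L\'evi.

\begin{definition}\label{DEF}
Let $u_0$ be a datum and $\lambda\in L^1(0,T)$. A measurable function $u$ with $0\le u\le\theta$ on $\Pi_T$ \emph{solves the obstacle problem with multiplier $\lambda$} if, for every $k\in[0,1]$ and every nonnegative $\vp\in C_c^\infty((-\infty,T)\times\RR^d)$,
\begin{equation}\label{ent}
\begin{aligned}
\iint_{\Pi_T}\Big[F(u,k\theta)\cdot\nabla_{t,x}\vp&+\big(\lambda u-H(k\theta)\big)\sgn(u-k\theta)\,\vp\Big]dx\,dt\\
&+\int_{\RR^d}|u_0-k\theta(0)|\,\vp(0)\,dx\ge0 .
\end{aligned}
\end{equation}
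If $u_0$ is admissible and \eqref{mass} holds for a.e.\ $t$, the pair $(u,\lambda)$ is an \emph{entropy solution} of \eqref{eq}--\eqref{mass} on $[0,T]$.
\end{definition}

The definition in \cite{ANR} also requires $u$ and $\lambda$ to be bounded, $\lambda\ge0$, and $u(t)\in BV$. Our uniqueness class thus contains theirs. We call $u(t)$ \emph{saturated} if $u(t)=\theta(t)$ a.e.\ on $\{u(t)>0\}$.

\subsection{Necessary and sufficient conditions for existence}\label{SS}

It is observed in \cite{ANR} that a solution of unit mass must satisfy $\int_{\{u(t)>0\}}\theta(t)\,dx\ge1$. The sufficient condition used there is called \emph{compatibility}. It asks for $\beta>0$ and $v_0\in L^1\cap L^\infty\cap BV$, with $v_0\le\min(u_0,\underline\theta)$, such that the entropy solution of $H(v)=0$, $v(0)=v_0$, satisfies
\begin{equation}\label{comp}
\int_{\{v(t)>0\}}\theta(t,x)\,dx\ge1+\beta\qquad\text{for all }t .
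\end{equation}

Our condition is also formulated through local problems. By Proposition~\ref{LOC}, the obstacle problem with multiplier $\lambda$ has a unique solution $u[\lambda]$, and $\mu[\lambda]:=\lambda u[\lambda]-H(u[\lambda])$ is a nonnegative integrable function. Define
\begin{equation}\label{Phi}
\Phi(\lambda)(t)=\frac1{m(t)}\Big(m'(t)+\int_{\RR^d}\mu[\lambda](t,x)\,dx\Big),
\end{equation}
\begin{equation}\label{iter}
\lambda_0=\frac{m'}m,\qquad \lambda_{j+1}=\Phi(\lambda_j),\qquad U_j=u[\lambda_j].
\end{equation}
These functions are defined for all positive times, and both sequences are nondecreasing in $j$ (Lemma~\ref{ITER}). For every admissible datum we may therefore set
\begin{equation}\label{lim}
\lambda_*=\lim_j\lambda_j,\qquad U=\lim_jU_j,\qquad A(t)=\int_{\{U(t)>0\}}\theta(t,x)\,dx ,
\end{equation}
where $\lambda_*$ and $A$ may be infinite. We think of $A(t)$ as the room available under the obstacle.

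\subsection{Main results}

\begin{theorem}[Uniqueness and stability]\label{T1}
Let $(u,\lambda)$ and $(v,\kappa)$ be entropy solutions on $[0,T]$ with data $u_0$ and $v_0$. Then $u,v\in C([0,T];L^1(\RR^d))$ and
\begin{equation}\label{stab}
\|u(t)-v(t)\|_1\le\exp\Big(\int_0^t\min(\lambda,\kappa)\,ds\Big)\|u_0-v_0\|_1,\qquad 0\le t\le T.
\end{equation}
If $u_0=v_0$, then $u=v$, and $\lambda(t)=\kappa(t)$ for a.e.\ $t$ at which $u(t)$ is not saturated.
\end{theorem}

\begin{theorem}[Solvability]\label{T2}
Let $u_0$ be admissible and $T>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is an entropy solution on $[0,T]$;
\item[(ii)] there is $\kappa\in L^1(0,T)$ with $\Phi(\kappa)\le\kappa$;
\item[(iii)] $\lambda_*\in L^1(0,T)$.
\end{enumerate}
When they hold, the entropy solutions are exactly the pairs $(U,\lambda_*+\gamma)$, where $\gamma\in L^1(0,T)$ is nonnegative and vanishes a.e.\ on $\{A>m\}$.

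Moreover, the condition $A\ge m$ on $[0,T]$ is necessary for existence, and the condition $A>m$ on $[0,T]$ is sufficient. Under the latter, the pair $(u,\lambda)$ is unique and, for some constant $C$,
\begin{equation}\label{bdd}
|\lambda(t)|\le C\big(|m'(t)|+\|H(\theta)^-(t)\|_1\big)\qquad\text{for a.e. }t\in(0,T).
\end{equation}
\end{theorem}

When equality $A=m$ occurs, both existence and nonexistence are possible (Remark~\ref{EX}), and (iii) decides between them. The next result describes how a solution can end.

\begin{theorem}[Breakdown only by saturation]\label{T3}
Let $u_0$ be admissible and $T^*=\sup\{T\ge0:\lambda_*\in L^1(0,T)\}$. If $u_0$ is not saturated, then $T^*>0$. If $0<T^*<\infty$, there is a measurable set $E$ such that the solution satisfies
\[
u(t)\to\theta(T^*)\chi_E\quad\text{in }L^1_\loc(\RR^d)\text{ as }t\uparrow T^*,\qquad \int_E\theta(T^*)\,dx\le m(T^*).
\]
If also $H(\theta)^-\in L^1(\Pi_{T^*})$, the convergence holds in $L^1(\RR^d)$ and the inequality is an equality.
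\end{theorem}

For a nonlinear flux, $A$ is not given in closed form. The following conditions avoid the iteration.

\begin{corollary}\label{COR}
Let $u_0$ be admissible.
\begin{enumerate}
\item[(a)] If $m\equiv1$, $\theta\ge\underline\theta>0$ and the compatibility condition \eqref{comp} holds, then there is exactly one entropy solution $(u,\lambda)$ on every interval $[0,T]$.
\item[(b)] Let $\theta$ be bounded away from zero on bounded sets. There is exactly one entropy solution $(u,\lambda)$ on $[0,T]$ if
\begin{equation}\label{expl}
\int_{\{u_0>0\}}\theta\big(t,x+tf'(0)\big)\,dx>m(t)\qquad\text{for all }t\in[0,T].
\end{equation}
\item[(c)] If, in (b), $f$ is linear and $u_0\in C_c(\RR^d)$, then \eqref{expl} is also necessary for existence.
\end{enumerate}
\end{corollary}

Part (a) and Theorem~\ref{T1} prove the conjecture of \cite{ANR}, and identify the solution constructed there with $(U,\lambda_*)$. Under their hypotheses $\nabla_{t,x}\theta\in L^\infty(0,T;L^1)$, so \eqref{bdd} recovers the boundedness of $\lambda$. We make no claim of $BV$ regularity for our larger class of data.

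Finally, the constant in \eqref{stab} is optimal at every solution, and the mass of $U$ decides exactly where the solution operator extends continuously.

\begin{theorem}[Optimal stability]\label{T4}
Let $m\equiv1$, $\theta\ge\underline\theta>0$ and $T>0$. The set $\mathcal D$ of admissible data having an entropy solution on $[0,T]$ is $L^1$-dense among admissible data. Fix any admissible $u_0$ and $t\in[0,T]$, and let $v$ denote the solution with datum $v_0\in\mathcal D$. Then $v(t)$ has a limit in $L^1(\RR^d)$ as $v_0\to u_0$ if and only if $\int U(t)\,dx=1$. In that case the limit is $U(t)$, and
\begin{equation}\label{opt}
\limsup_{\mathcal D\ni v_0\to u_0}\frac{\|v(t)-U(t)\|_1}{\|v_0-u_0\|_1}=\exp\int_0^t\lambda_*\,ds\ \in[1,\infty].
\end{equation}
\end{theorem}

\section{Study of the problem with a prescribed multiplier}\label{S2}

\subsection{Preliminary facts}

Let $g\in L^1_\loc(\Pi_T)$. A function $w\in L^1_\loc(\Pi_T)$ is a \emph{Kruzkov solution} of $H(w)=g$ if $\dive_{t,x}F(w,c)\le\sgn(w-c)g$ in distributions for every $c\in\RR$. It is then a weak solution. By the chain rule, every $w\in W^{1,1}_\loc$ is a Kruzkov solution with $g=H(w)$. Put $F^+(a,b)=\chi_{\{a>b\}}F(a,b)$. We use two classical facts \cite{Kru,Cra,BK}.
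\begin{enumerate}
\item[(K1)] For $g\in L^1(\Pi_T)$ and any initial value in $L^1(\RR^d)$, there is a unique Kruzkov solution $w\in C([0,T];L^1)$, and $\frac d{dt}\int w\,dx=\int g\,dx$.
\item[(K2)] Two Kruzkov solutions of $H(w_i)=g_i$ satisfy, in distributions,
\[
\dive_{t,x}F^+(w_1,w_2)\le(g_1-g_2)\chi_{\{w_1>w_2\}}+(g_1-g_2)^+\chi_{\{w_1=w_2\}} .
\]
\end{enumerate}
Since $f$ is globally Lipschitz, the usual proofs do not require bounded solutions. Integrating (K2) over $\RR^d$ or over cones gives $L^1$ contraction, comparison, and propagation with speed at most $M$.

We also need the following lemma, proved in the Appendix. For smoother obstacles on bounded domains, uniqueness results of this kind are due to L\'evi \cite{Levi}.

\begin{lemma}\label{DBL}
For a given datum $u_0$ and $\lambda\in L^1(0,T)$, the obstacle problem with multiplier $\lambda$ has at most one solution. A solution satisfies $\operatorname*{ess\,lim}_{t\to0}u(t)=u_0$ in $L^1_\loc(\RR^d)$.
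\end{lemma}

\subsection{Well-posedness and monotonicity}

\begin{proposition}\label{LOC}
For every datum $u_0$ and every $\lambda\in L^1(0,T)$, the obstacle problem with multiplier $\lambda$ has a unique solution $u=u[\lambda]=u[\lambda;u_0]$. It belongs to $C([0,T];L^1)$ and has the following properties.
\begin{enumerate}
\item[(a)] The distribution $\mu=\mu[\lambda]=\lambda u-H(u)$ belongs to $L^1(\Pi_T)$, and
\begin{gather}
0\le\mu\le\big(\lambda\theta-H(\theta)\big)\chi_{\{u=\theta\}},\label{LS}\\
\frac d{dt}\int_{\RR^d}u\,dx=\lambda\int_{\RR^d}u\,dx-\int_{\RR^d}\mu\,dx .\label{bal}
\end{gather}
\item[(b)] If $v=u[\kappa;v_0]$, then in distributions on $(0,T)$,
\begin{equation}\label{kato}
\frac d{dt}\|(u-v)^+\|_1\le\lambda\|(u-v)^+\|_1+(\lambda-\kappa)^+\|v\|_1 .
\end{equation}
\item[(c)] Both $u$ and $\mu$ are nondecreasing functions of $(\lambda,u_0)$ for the pointwise order.
\item[(d)] The map $(\lambda,u_0)\mapsto(u,\mu)$ is continuous from $L^1\times L^1$ to $C([0,T];L^1)\times L^1(\Pi_T)$.
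\end{enumerate}
\end{proposition}

\begin{proof}
1. Uniqueness is Lemma~\ref{DBL}. For existence we penalize, as in \cite{Levi}. For integers $n\ge0$, consider
\begin{equation}\label{pen}
H(w^n)=\lambda w^n-\mu^n,\qquad \mu^n=n(w^n-\theta)^+,\qquad w^n(0)=u_0 .
\end{equation}
The source vanishes at $w^n=0$ and has Lipschitz constant at most $|\lambda(t)|+n$. By (K1), (K2) and Picard iteration, there is a unique Kruzkov solution in $C([0,T];L^1)$. Comparison with zero shows that $w^n\ge0$.

Let $\tilde w$ solve \eqref{pen} with parameters $(\tilde n,\kappa,v_0)$, where $\tilde n\le n$. On $\{w^n\ge\tilde w\}$ the difference of the two sources is at most $\lambda(w^n-\tilde w)+(\lambda-\kappa)^+\tilde w$. Hence (K2) gives
\begin{equation}\label{katon}
\frac d{dt}\|(w^n-\tilde w)^+\|_1\le\lambda\|(w^n-\tilde w)^+\|_1+(\lambda-\kappa)^+\|\tilde w\|_1 .
\end{equation}
By Gronwall's lemma, $w^n$ is nonincreasing in $n$ and nondecreasing in $(\lambda,u_0)$. Consequently $\mu^n$ is nondecreasing in $(\lambda,u_0)$.

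Set $u(t)=\lim_nw^n(t)$ for every $t$. The convergence holds in $L^1(\RR^d)$ for each $t$, and in $L^1(\Pi_T)$. The mass balance for \eqref{pen} bounds $\mu^n$ in $L^1(\Pi_T)$ uniformly in $n$. Therefore $0\le u\le\theta$ a.e.

\smallskip
2. We verify \eqref{ent}. For all but countably many $k\in(0,1)$, the set $\{u=k\theta>0\}$ is null. Fix such a $k$, and apply (K2) to the pairs $(w^n,k\theta)$ and $(k\theta,w^n)$. For the first pair we discard $-\mu^n\le0$. For the second, $\mu^n$ vanishes on $\{w^n\le k\theta\}$.

On $\{\theta>0\}$ the characteristic functions in (K2) converge a.e.\ as $n\to\infty$. On $\{\theta=0\}$ we have $H(k\theta)=0$ a.e.\ and $w^n\to0$. We obtain
\begin{align}
\dive_{t,x}F^+(u,k\theta)&\le\big(\lambda u-H(k\theta)\big)\chi_{\{u>k\theta\}},\label{e1}\\
\dive_{t,x}F^+(k\theta,u)&\le\big(H(k\theta)-\lambda u\big)\chi_{\{u<k\theta\}}.\label{e2}
\end{align}
These inequalities include their initial terms, because $w^n$ and $\theta$ are continuous in time with values in $L^1_\loc$.

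Approximating $k$ from above extends \eqref{e1} to every $k\in[0,1)$, and \eqref{e1} is trivial for $k=1$. Approximating from below extends \eqref{e2} to every $k\in(0,1]$, and \eqref{e2} is trivial for $k=0$. Their sum is \eqref{ent}.

\smallskip
3. For $k=0$, \eqref{e1} says that $\mu\ge0$. For $k=1$, \eqref{e2} reads
\[
H(\theta)-H(u)\le\big(H(\theta)-\lambda u\big)\chi_{\{u<\theta\}},
\]
which is the upper bound in \eqref{LS}. Thus $\mu$ is a locally integrable function. Since $\mu^n\to\mu$ in distributions and $\mu^n$ is bounded in $L^1$, we have $\mu\in L^1(\Pi_T)$. Testing $H(u)=\lambda u-\mu$ with spatial cutoffs gives \eqref{bal} in distributions. Passing to the limit in Step 1 gives (b) and (c).

\smallskip
4. We prove continuity in time. Extend $\lambda$ by zero to a longer interval, and set
\[
q_n(t)=e^{-\int_0^t\lambda}\|w^n(t)\|_1,\qquad q(t)=e^{-\int_0^t\lambda}\|u(t)\|_1 .
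\]
Each $q_n$ is continuous and nonincreasing, and $q_n\downarrow q$. So $q$ is nonincreasing. By \eqref{bal} it agrees a.e.\ with a continuous function, hence it is continuous on $(0,T]$. Lemma~\ref{DBL} gives $q(0+)\ge\|u_0\|_1=q(0)$, so it is continuous at zero too. By Dini's theorem $q_n\to q$ uniformly. As $w^n\ge u$, this means that $w^n\to u$ in $C([0,T];L^1)$.

\smallskip
5. Continuity of $(\lambda,u_0)\mapsto u$ follows from \eqref{kato}. By \eqref{bal}, the number $\iint\mu$ is then continuous as well. Let $(\kappa,v_0)\to(\lambda,u_0)$. Denote by $\overline\mu$ and $\underline\mu$ the functions associated with the pointwise maximum and minimum of these two pairs. By (c),
\[
\big|\mu[\kappa;v_0]-\mu[\lambda;u_0]\big|\le\overline\mu-\underline\mu ,
\]
and the integral of the right side tends to zero. This proves (d).
\end{proof}

\begin{remark}\label{FREE}
The function $w^0$ solves $H(w^0)=\lambda w^0$. We have $u[\lambda]\le w^0\le e^{\int_0^t\lambda}\|u_0\|_\infty$, and $w^0(t)$ is supported within distance $Mt$ of the support of $u_0$. If $w^0\le\theta$, then $w^0$ solves \eqref{pen} for every $n$, and so $u[\lambda]=w^0$. Also, by uniqueness, the restriction of $u[\lambda]$ to a shorter time interval depends only on the restriction of $\lambda$.
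\end{remark}

\section{Estimates for the nonlocal problem}\label{S3}

\subsection{The stability estimate}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{LOC}, $u=u[\lambda;u_0]$ and $v=u[\kappa;v_0]$. Both are continuous in time, so both have mass $m(t)$ for every $t$. Hence
\[
D(t):=\tfrac12\|u(t)-v(t)\|_1=\|(u-v)^+(t)\|_1=\|(v-u)^+(t)\|_1 .
\]
Applying \eqref{kato} in both orders yields
\[
D'\le\lambda D+m(\lambda-\kappa)^+,\qquad D'\le\kappa D+m(\kappa-\lambda)^+ .
\]
Thus $D'$ is a Radon measure bounded above by each of two integrable functions, and therefore by their pointwise minimum. The first function equals $\lambda D$ where $\lambda\le\kappa$, and the second equals $\kappa D$ where $\kappa\le\lambda$. So $D'\le\min(\lambda,\kappa)D$, and Gronwall's lemma gives \eqref{stab}.

If $u_0=v_0$, then $u=v$ and $(\lambda-\kappa)u=\mu[\lambda]-\mu[\kappa]$. By \eqref{LS}, the right side vanishes on $\{u<\theta\}$. Hence $\lambda(t)=\kappa(t)$ for a.e.\ $t$ such that $\{0<u(t)<\theta(t)\}$ has positive measure.
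\end{proof}

\subsection{Estimates independent of $j$}

By Proposition~\ref{LOC}, the map $\Phi$ is continuous and nondecreasing on $L^1(0,T)$, and $\Phi(\lambda)\ge\lambda_0$ for every $\lambda$. It has the same continuity and monotonicity with respect to the datum. For any datum, \eqref{bal} shows that the mass defect $\delta(t)=m(t)-\int u[\lambda](t)\,dx$ satisfies
\begin{equation}\label{defect}
\delta'=\lambda\delta+m\,\big(\Phi(\lambda)-\lambda\big).
\end{equation}

\begin{lemma}\label{ITER}
For any datum, the sequences \eqref{iter} are nondecreasing, and
\begin{equation}\label{defj}
m(t)-\int_{\RR^d}U_j(t)\,dx\ge\Big(m(0)-\int_{\RR^d}u_0\,dx\Big)\exp\int_0^t\lambda_j\,ds .
\end{equation}
If $\lambda_*\in L^1(0,T)$, then $\Phi(\lambda_*)=\lambda_*$ and $U=u[\lambda_*]$ on $[0,T]$. If $u_0$ is admissible, then $(u[\lambda],\lambda)$ is an entropy solution if and only if $\Phi(\lambda)=\lambda$.
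\end{lemma}

\begin{proof}
We have $\lambda_1\ge\lambda_0$, and monotonicity gives $\lambda_{j+1}\ge\lambda_j$ and $U_{j+1}\ge U_j$. Then \eqref{defj} follows from \eqref{defect}. If $\lambda_*$ is integrable, then $\lambda_j\to\lambda_*$ in $L^1$, and we apply Proposition~\ref{LOC}(d). Finally, when $\delta(0)=0$, \eqref{defect} shows that $\delta\equiv0$ if and only if $\Phi(\lambda)=\lambda$.
\end{proof}

For the rest of this section $u_0$ is admissible. Then $\int U_j(t)\,dx\le\int U(t)\,dx\le m(t)$, and $U_j(t)\to U(t)$ in $L^1$ for every $t$. The next estimate says that the multiplier cannot be large while some mass lies strictly below the obstacle.

\begin{lemma}\label{LOCAL}
Let $\lambda\in L^1(0,T)$, and suppose that $u=u[\lambda]$ satisfies $\int u\,dx\le m$. For $\phi\in C^1_c(\RR^d)$ with $0\le\phi\le1$, and for $0\le s<t\le T$,
\begin{equation}\label{loc}
\int_s^t(\lambda-\lambda_0)\int_{\{u<\theta\}}u\phi\,dx\,d\tau\le\int_{\RR^d}\big(u(t)-u(s)\big)\phi\,dx+\int_s^tb_\phi\,d\tau ,
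\end{equation}
where $b_\phi=|m'|+Mm\|\nabla\phi\|_\infty+\int H(\theta)^-\phi\,dx$ belongs to $L^1(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{LS}, $H(u)\ge\lambda u\chi_{\{u<\theta\}}-H(\theta)^-$. Test this with $\phi$, and use $|f(u)|\le Mu$ and $|\lambda_0|\int u\,dx\le|m'|$.
\end{proof}

The idea of keeping a reserve of mass below the obstacle comes from \cite{ANR}. The following version is local in both space and time.

\begin{lemma}\label{RES}
Suppose that $A(t_0)>m(t_0)$. There are $\alpha>0$ and a neighborhood $I$ of $t_0$ in $[0,\infty)$ such that $\lambda_*\in L^1(I)$ and $\int_{\{U(t)<\theta(t)\}}U(t)\,dx\ge\alpha$ for all $t\in I$.
\end{lemma}

\begin{proof}
As $N\to\infty$, the integral $\int_{B_N}\min(\theta(t_0),NU_N(t_0))\,dx$ increases to $A(t_0)$. For fixed $N$, this integral is a continuous function of time. Hence there are $N$, $\eta>0$ and a bounded interval $I$, a neighborhood of $t_0$ in $[0,\infty)$, such that
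\[
m(t)+\eta\le\int_{B_N}\min\big(\theta(t),NU_N(t)\big)\,dx,\qquad t\in I .
\]
Let $y$ be either $U(t)$, or $U_j(t)$ with $j\ge N$. Splitting the integral according to whether $y=\theta(t)$ gives
\[
m(t)+\eta\le\int_{\{y=\theta(t)\}}y\,dx+N\int_{B_N\cap\{y<\theta(t)\}}y\,dx .
\]
The first term on the right is at most $m(t)$. So the last integral is at least $\alpha:=\eta/N$. Now apply \eqref{loc} to $U_j$, with $\phi=1$ on $B_N$:
\[
\alpha\int_I(\lambda_j-\lambda_0)\,dt\le\sup_Im+\int_Ib_\phi\,dt .
\]
Monotone convergence completes the proof.
\end{proof}

\section{Solvability of the obstacle-mass constraint problem}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T2}]
1. By Lemma~\ref{ITER}, (i) implies (ii), and (iii) implies that $(U,\lambda_*)$ is an entropy solution. If (ii) holds, then $\kappa\ge\Phi(\kappa)\ge\lambda_0$. By induction $\kappa\ge\lambda_j$ for all $j$. Hence $\lambda_0\le\lambda_*\le\kappa$, which gives (iii).

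\smallskip
2. Suppose that these conditions hold. Then
\[
A(t)-m(t)=\int_{\{U(t)>0\}}\big(\theta(t)-U(t)\big)\,dx\ge0,
\]
with equality exactly when $U(t)$ is saturated. If $(u,\lambda)$ is any entropy solution, Step 1 gives $\lambda\ge\lambda_*$. Theorem~\ref{T1} gives $u=U$, and $\lambda=\lambda_*$ a.e.\ on $\{A>m\}$.

Conversely, let $\gamma$ be as in the statement. At saturated times $U\sgn(U-k\theta)\ge0$ for every $k\in[0,1]$. Replacing $\lambda_*$ by $\lambda_*+\gamma$ therefore does not decrease the left side of \eqref{ent}.

\smallskip
3. Suppose that $A>m$ on $[0,T]$. Cover $[0,T]$ by finitely many of the neighborhoods in Lemma~\ref{RES}. This gives (iii), and also $\int_{\{U<\theta\}}U\,dx\ge\alpha$ on $[0,T]$ for some $\alpha>0$. Uniqueness of the pair follows from Step 2. Finally, $\lambda_*=\Phi(\lambda_*)$ and \eqref{LS} imply
\begin{equation}\label{form}
\lambda_*\int_{\{U<\theta\}}U\,dx\le m'-\int_{\{U=\theta\}}H(\theta)\,dx\le|m'|+\|H(\theta)^-\|_1 .
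\end{equation}
Together with $\lambda_*\ge m'/m$, this proves \eqref{bdd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
1. If $T^*<\infty$, then $\lambda_*$ is not integrable on any neighborhood of $T^*$ in $[0,\infty)$. By Lemma~\ref{RES},
\begin{equation}\label{AT}
A(T^*)\le m(T^*).
\end{equation}
For $T^*=0$ this says that $u_0$ is saturated. From now on let $0<T^*<\infty$, so that $u=U$ on $[0,T^*)$.

\smallskip
2. For $t<T^*$ and every $j$, the inequality $U(t)\ge U_j(t)$ gives
\[
\|(U(T^*)-U(t))^+\|_1\le\|U(T^*)-U_j(T^*)\|_1+\|U_j(T^*)-U_j(t)\|_1 .
\]
Hence the left side tends to zero as $t\uparrow T^*$. On the other hand, apply \eqref{loc} to $U_j$, discard its nonnegative left side, and let $j\to\infty$:
\begin{equation}\label{left}
\int_{\RR^d}U(t)\phi\,dx\le\int_{\RR^d}U(T^*)\phi\,dx+\int_t^{T^*}b_\phi\,d\tau .
\end{equation}
These two facts show that $U(t)\to U(T^*)$ in $L^1_\loc$.

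If $H(\theta)^-\in L^1(\Pi_{T^*})$, let $\phi\uparrow1$ with $\|\nabla\phi\|_\infty\to0$ in \eqref{left}, and then let $t\uparrow T^*$. We get $\int U(T^*)\,dx=m(T^*)$, and the convergence holds in $L^1$.

\smallskip
3. It remains to show that $U(T^*)$ is saturated, for then we can take $E=\{U(T^*)>0\}$. If $\lambda_*\in L^1(0,T^*)$, then $U(T^*)$ has mass $m(T^*)$, and saturation follows from \eqref{AT}.

Otherwise $\int_0^{T^*}(\lambda_*-\lambda_0)\,dt=\infty$, although this integral is finite on each shorter interval $(0,t)$. Fix $\phi$. Applying \eqref{loc} to $U$ on $[0,t]$ and letting $t\uparrow T^*$, we find
\[
\int_0^{T^*}(\lambda_*-\lambda_0)\int_{\{U<\theta\}}U\phi\,dx\,dt<\infty .
\]
So the inner integral tends to zero along some sequence $t_i\uparrow T^*$. Along a subsequence, $U(t_i)$ and $\theta(t_i)$ converge a.e. Fatou's lemma gives $\int_{\{U(T^*)<\theta(T^*)\}}U(T^*)\phi\,dx=0$. Since $\phi$ is arbitrary, $U(T^*)$ is saturated.
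\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
(a) Replacing $v_0$ by $v_0^+$ can only enlarge $\{v(t)>0\}$, so we may assume $v_0\ge0$. Then $0\le v\le\underline\theta\le\theta$. By Remark~\ref{FREE} and monotonicity, $v=u[0;v_0]\le U_0\le U$. Thus $A\ge1+\beta$, and Theorem~\ref{T2} applies.

\smallskip
(b) It suffices to prove that, up to a null set,
\begin{equation}\label{incl}
\{u_0>0\}+tf'(0)\subset\{U_0(t)>0\}.
\end{equation}
Fix $\eta>0$ and a bounded measurable set $S\subset\{u_0\ge\eta\}$. Let $y^\ve$ be the Kruzkov solution of $H(y^\ve)=\lambda_0y^\ve$ with $y^\ve(0)=\ve\chi_S$. On $[0,T]$ these functions are supported in a fixed bounded set, and $0\le y^\ve\le\ve m(t)/m(0)$. For small $\ve$ we therefore have $y^\ve\le\theta$, and $y^\ve=u[\lambda_0;\ve\chi_S]\le U_0$.

The function $z^\ve=m(0)y^\ve/(\ve m)$ takes values in $[0,1]$ and satisfies
\[
\del_tz^\ve+f'(0)\cdot\nabla z^\ve=\dive e^\ve,\qquad z^\ve(0)=\chi_S,
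\]
where $e^\ve=-m(0)\big(f(y^\ve)-f'(0)y^\ve\big)/(\ve m)\to0$ uniformly. Testing with functions constant along lines of velocity $f'(0)$ shows that $z^\ve(t)\to\chi_{S+tf'(0)}$ weak-star in $L^\infty$, for each $t$. Since $z^\ve(t)$ vanishes on $\{U_0(t)=0\}$, so does the limit. Exhausting $\{u_0>0\}$ by such sets $S$ proves \eqref{incl}.

\smallskip
(c) Let $f(u)=cu$ and $E=\{u_0>0\}$. By Remark~\ref{FREE}, a solution satisfies $u(t,x)\le e^{\int_0^t\lambda}u_0(x-ct)$. If \eqref{expl} fails at time $t$, the mass constraint forces $u(t)=\theta(t)$ a.e.\ on $E+ct$. Then $u_0$ is bounded away from zero on $E$. This is impossible for a nonzero continuous function with compact support.
\end{proof}

\section{Optimality of the results}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T4}]
1. Let $v_0\in\mathcal D$ tend to $u_0$, and let $V_j$ be the iterates \eqref{iter} for the datum $v_0$. We have $v\ge V_j$. For each fixed $j$, Proposition~\ref{LOC}(d) and induction give $V_j(t)\to U_j(t)$ in $L^1$. Letting $j\to\infty$ afterwards, we obtain $\|(U(t)-v(t))^+\|_1\to0$. If $\int U(t)\,dx=1$, it follows that $v(t)\to U(t)$ in $L^1$. In this case the upper bound in \eqref{opt} is trivial when $\lambda_*\notin L^1(0,t)$, and follows from \eqref{stab} otherwise.

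\smallskip
2. We now perturb $u_0$ by moving a little mass far away. Set
\[
z_n=(1-1/n)\,u_0\chi_{B_n},\qquad \ve_n=1-\int_{\RR^d}z_n\,dx=\|u_0-z_n\|_1 ,
\]
so that $0<\ve_n\to0$. Let $\lambda_{n,j}$ be the multipliers in \eqref{iter} for the datum $z_n$. By \eqref{defj}, $\int_0^T\lambda_{n,j}\,ds\le\log(1/\ve_n)$. They therefore increase to a fixed point $\kappa_n\in L^1(0,T)$. Put $y_n=u[\kappa_n;z_n]$ and $K_n(s)=\int_0^s\kappa_n$. By \eqref{defect},
\begin{equation}\label{yn}
1-\int_{\RR^d}y_n(s)\,dx=\ve_ne^{K_n(s)},\qquad 0\le s\le T .
\end{equation}
Monotonicity in the datum gives $\kappa_n\le\lambda_*$ and $y_n\le U$. Continuity gives $\lambda_{n,j}\to\lambda_j$ in $L^1$ for each $j$. Hence $K_n(t)\to\int_0^t\lambda_*\,ds$.

\smallskip
3. Choose a closed ball $Q_n$ of volume $1/\underline\theta$, so far away that $Q_n'=Q_n+\overline B_{MT}$ is disjoint from $\overline B_{n+MT}$ and $\int_{Q_n'}U(t)\,dx\le\ve_n/n$. Let $r_n$ be the Kruzkov solution of
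\[
H(r_n)=\kappa_nr_n,\qquad r_n(0)=\ve_n\underline\theta\,\chi_{Q_n}.
\]
Its mass is $\ve_ne^{K_n}\le1$, it is supported in $Q_n'$, and $0\le r_n\le\ve_ne^{K_n}\underline\theta\le\theta$. By Remark~\ref{FREE}, it solves the obstacle problem with multiplier $\kappa_n$.

The supports of $y_n$ and $r_n$ are a positive distance apart. A partition of unity shows that $v_n=y_n+r_n$ also satisfies \eqref{ent} with multiplier $\kappa_n$. By \eqref{yn} it has unit mass. Thus $v_n(0)\in\mathcal D$ and $\|v_n(0)-u_0\|_1\le2\ve_n$, which proves density.

\smallskip
4. If $\int U(t)\,dx<1$, then $\int r_n(t)\,dx\ge1-\int U(t)\,dx>0$ for all $n$. This mass lies outside $B_n$, so $v_n(t)$ has no limit in $L^1$. If $\int U(t)\,dx=1$, then
\[
\|v_n(t)-U(t)\|_1=2\|(v_n(t)-U(t))^+\|_1\ge2\ve_n\big(e^{K_n(t)}-1/n\big).
\]
Dividing by $\|v_n(0)-u_0\|_1\le2\ve_n$ gives the lower bound in \eqref{opt}.
\end{proof}

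\begin{remark}\label{EX}
In the following examples $d=1$, $f=0$ and $m\equiv1$.

(i) \emph{The condition $A\ge m$ is not sufficient.} Take $u_0=(1-|x|)^+$ and $\theta=1-t/2$ for $t\le1$. By Remark~\ref{FREE} and \eqref{incl}, $\{U(t)>0\}=(-1,1)$, so $A(t)=2-t\ge1$ on $[0,1]$. By Corollary~\ref{COR}(c), there is no entropy solution on $[0,1]$.

(ii) \emph{The condition $A>m$ is not necessary, and $\lambda$ need not be unique at saturated times.} Take $\theta\equiv1$ and $u_0=\chi_{(0,1)}$. Then $(u_0,\lambda)$ is an entropy solution for every integrable $\lambda\ge0$, and $A\equiv1$.

(iii) \emph{Integrability of $\lambda$ cannot be dropped from Theorem~\ref{T1}.} Take $u_0=\chi_{(0,1)}$ and $\theta=1-t$ for $t\le1/2$. Let $g$ be any probability density with $0\le g\le1$ that vanishes on $(0,1)$, and set
\[
u=(1-t)\chi_{(0,1)}+tg,\qquad\lambda=1/t .
\]
Then \eqref{obst} and \eqref{mass} hold, and $\lambda u-\del_tu=t^{-1}\chi_{(0,1)}$ is nonnegative and vanishes outside $\{u=\theta\}$. So $(u,\lambda)$ is an entropy solution on $[s,1/2]$ for every $s>0$. All these solutions tend to $u_0$ in $L^1$ as $t\to0$.
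\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of Lemma~\ref{DBL}}

We double the variables, following Kruzkov \cite{Kru}, in the unknown $u/\theta$. The terms containing derivatives of the obstacle form a commutator, which tends to zero under \eqref{At}.

\smallskip
1. Write $z=(t,x)$. For $k,a,b\in[0,1]$ put
\[
G(z,k)=\big(k\theta(z),f(k\theta(z))\big),\qquad Q(z;a,b)=\sgn(a-b)\big(G(z,a)-G(z,b)\big).
\]
Derivatives of $G$ and $Q$ are always taken in $z$, with the other arguments frozen. Thus $\dive G(z,k)=H(k\theta)(z)$. The matrix $\nabla G(z,k)=k\,(1,f'(k\theta))\otimes\nabla_z\theta$ is continuous in $k$ and bounded by $(1+M)|\nabla_z\theta|$. The factor multiplying $\sgn(a-b)$ in $\nabla Q$ vanishes at $a=b$, so $\nabla Q$ is continuous in $(a,b)$. Consequently $Q$, $\nabla Q$ and $\nabla G$ belong componentwise to
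\[
X=L^1_\loc\big(\Pi_T;C([0,1]^2)\big).
\]
Translations in $z$ are continuous in $X$. For each $\xi\in\RR^{d+1}$ it follows that, as $\ve\to0$,
\begin{equation}\label{dq}
\frac{Q(z)-Q(z-\ve\xi)}\ve=\int_0^1\nabla Q(z-\tau\ve\xi)\,\xi\,d\tau\longrightarrow\nabla Q(z)\,\xi\qquad\text{in }X.
\end{equation}
Moreover, let $P\in X$ and let $a,b:\Pi_T\to[0,1]$ be measurable. Translates of $b$ converge locally in measure, so dominated convergence gives
\begin{equation}\label{nem}
P\big(z;a(z),b(z-\ve\xi)\big)\longrightarrow P\big(z;a(z),b(z)\big)\qquad\text{in }L^1_\loc .
\end{equation}

\smallskip
2. Let $u$ and $v$ be two solutions. Write $u=a\theta$ and $v=b\theta$, with $a=b=0$ where $\theta=0$. Then $F(u,k\theta)=Q(z;a(z),k)$. In \eqref{ent} we may replace $\sgn(u-k\theta)$ by $\sgn(a-k)$, since $\lambda u-H(k\theta)$ vanishes a.e.\ on $\{\theta=0\}$.

Take a nonnegative $\vp\in C_c^\infty(\Pi_T)$ and a standard mollifier $\rho_\ve$ on $\RR^{d+1}$. Use \eqref{ent} for $u$ in the variable $z$ with $k=b(z')$, and for $v$ in the variable $z'$ with $k=a(z)$. In both cases the test function is $\vp(z)\rho_\ve(z-z')$. Integrate over the remaining variable and add. With $a=a(z)$, $b=b(z')$ and $\sigma=\sgn(a-b)$, we obtain $J_1+J_2+J_3+J_4\ge0$, where
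\begin{align*}
J_1&=\iint Q(z;a,b)\cdot\nabla\vp(z)\,\rho_\ve(z-z')\,dz\,dz',\\
J_2&=\iint\big(Q(z;a,b)-Q(z';a,b)\big)\cdot\nabla\rho_\ve(z-z')\,\vp(z)\,dz\,dz',\\
J_3&=\iint\sigma\big(\dive G(z',a)-\dive G(z,b)\big)\vp(z)\rho_\ve(z-z')\,dz\,dz',\\
J_4&=\iint\sigma\big((\lambda u)(z)-(\lambda v)(z')\big)\vp(z)\rho_\ve(z-z')\,dz\,dz'.
\end{align*}
Substitute $z'=z-\ve\xi$ and let $\ve\to0$. By \eqref{nem}, $J_1\to\int F(u,v)\cdot\nabla\vp\,dz$. By \eqref{dq}, \eqref{nem} and $\int\xi_l\,\del_i\rho\,d\xi=-\delta_{il}$,
\[
J_2\to-\int(\dive Q)\big(z;a(z),b(z)\big)\,\vp(z)\,dz .
\]
In $J_3$ we write
\[
\sigma\big(\dive G(z',a)-\dive G(z,b)\big)=(\dive Q)(z;a,b)+\sigma\big(\dive G(z',a)-\dive G(z,a)\big).
\]
The last term contributes nothing in the limit, by continuity of translations in $X$. So \eqref{nem} shows that $J_2+J_3\to0$. Finally, $\limsup J_4\le\int|\lambda|\,|u-v|\,\vp\,dz$. We have proved that
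\begin{equation}\label{kk}
\dive_{t,x}F(u,v)\le|\lambda|\,|u-v|\qquad\text{in distributions on }\Pi_T .
\end{equation}

\smallskip
3. We turn to the initial datum. For fixed $k$ and nonnegative $\phi\in C_c^\infty(\RR^d)$, \eqref{ent} gives
\begin{equation}\label{tr}
\operatorname*{ess\,lim\,sup}_{t\to0}\int|u(t)-k\theta(t)|\,\phi\,dx\le\int|u_0-k\theta(0)|\,\phi\,dx .
\end{equation}
Fix $R,\eta>0$. Approximate $u_0/\theta(0)$ in $L^1(B_{R+1},\theta(0)\,dx)$ by a continuous function with values in $[0,1]$, and take a fine partition of unity. This yields finitely many $k_i\in[0,1]$ and nonnegative $\phi_i\in C_c^\infty$ such that
\[
\sum_i\phi_i=1\ \text{ on }B_R,\qquad\sum_i\int|u_0-k_i\theta(0)|\,\phi_i\,dx\le\eta .
\]
On the support of $\phi_i$ we use
\[
|u(t)-u_0|\le|u(t)-k_i\theta(t)|+|\theta(t)-\theta(0)|+|k_i\theta(0)-u_0| .
\]
By \eqref{tr}, $\operatorname*{ess\,lim\,sup}_{t\to0}\int_{B_R}|u(t)-u_0|\,dx\le2\eta$. This proves the assertion about the initial datum.

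\smallskip
4. The spatial part of $F(u,v)$ is bounded by $M|u-v|$. For $R>MT$, set $e(t)=\int_{B_{R-Mt}}|u(t)-v(t)|\,dx$, which is bounded since $0\le u,v\le\theta$. Integrating \eqref{kk} over the corresponding cone and using Step 3, we get $e(t)\le\int_0^t|\lambda|\,e\,ds$ for a.e.\ $t$. Gronwall's lemma gives $e=0$. As $R$ is arbitrary, $u=v$. \qed

\end{document}
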